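\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ldes}{ldes}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\Ltr}{ltrMax}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Peak deletion, block number and Schur-positivity]
{Peak deletion, block number\\ and Schur-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
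Adin, Bagno and Roichman proved that the $321$-avoiding permutations with a
given number of blocks form a Schur-positive set, whose character is the
restriction of an irreducible two-row character. We give a short direct proof.
Permutations and tableaux are both written as words in two letters, and deleting
one peak yields the same recursion for both. The equi-distribution theorem on
which the original proof rests is not needed. We prove it separately, by a
one-step bijection on partitions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The descent sets of the permutations in a subset $A$ of the symmetric group
$\Sym_n$ are recorded by the quasi-symmetric function
\[
\Q(A) := \sum_{\pi\in A} \F_{n,\Des(\pi)};
\]
the notation is explained in Section~\ref{sec:prelim}. The set $A$ is
\emph{Schur-positive} if $\Q(A)$ is a nonnegative linear combination of Schur
functions. The search for such sets goes back to Gessel~\cite{Gessel} and to
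Gessel and Reutenauer~\cite{GR}, whose work covers Knuth classes and conjugacy
classes.

Adin, Bagno and Roichman~\cite{ABR} found an example of another kind. Let
$\Sym_n(321)$ consist of the permutations in $\Sym_n$ without three entries in
decreasing order. The \emph{block number} $\bl(\pi)$ counts the indices
$1\le i\le n$ for which $\pi$ maps $\{1,\ldots,i\}$ to itself. Put
\[
Bl_{n,k} := \{\pi\in\Sym_n(321) \,:\, \bl(\pi)=k\}.
\]
Our purpose is to give a simple proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{ABR}}]\label{t:main}
The set $Bl_{n,k}$ is Schur-positive whenever $1\le k\le n$. More precisely,
$\Q(Bl_{n,n})=s_{(n)}$, and
\[
\Q(Bl_{n,k}) = \ch\bigl(\chi^{(n-1,n-k)}\downarrow^{\Sym_{2n-k-1}}_{\Sym_n}\bigr)
\qquad (1\le k\le n-1).
\]
\end{theorem}

The proof in~\cite{ABR} has two stages. The first constructs a recursive
bijection, with three cases, to establish the following identity. Here
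$\Ltr(\pi)$ is the set of positions of the left-to-right maxima of $\pi$,
$\ldes$ is the last descent, and $\x^I:=\prod_{i\in I}x_i$.

\begin{theorem}[{\cite[Theorem 1.3]{ABR}}]\label{t:equi}
For all $n\ge 1$,
\[
\sum_{\pi\in\Sym_n(321)} \x^{\Ltr(\pi)} q^{\bl(\pi)}
= \sum_{\pi\in\Sym_n(321)} \x^{\Ltr(\pi)} q^{n-\ldes(\pi^{-1})}.
\]
\end{theorem}

The second stage passes to Knuth classes through the RSK correspondence, and
identifies the Schur coefficients by rotating skew shapes and reversing descent
sets. Rubey~\cite{Rubey} replaced the first stage by an involution on Dyck paths,
obtained by iterating a map with three cases; it shows that the two statistics
are even jointly symmetric. Fu, Lin and Wang~\cite{FLW} gave another proof of this
symmetry. These works concern the first stage only.

\medskip

Our proof of Theorem~\ref{t:main} uses neither stage. A permutation in
$Bl_{n,k}$ is a Dyck word with $k$ returns, and a tableau of shape $(n-1,n-k)$ is
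a ballot word. In each of them a descent marks a factor $UD$, and deleting this
factor lowers $n$ by one and leaves $k$ unchanged. Induction on $n$ then shows
that the descents in $\{1,\ldots,n-1\}$ are distributed alike. No enumeration is
required, not even of $Bl_{n,k}$. The only results quoted are Gessel's expansion of
a Schur function and the Branching Rule, which serve to express the restricted
character in terms of tableaux.

Two earlier arguments are close to this one. Barnabei, Bonetti, Elizalde and
Silimbani~\cite[Theorem 5.1]{BBES} deleted peaks in order to count the permutations
in $\Sym_n(321)$ whose descent set contains a given set. Their paths come from RSK,
and the block number is not considered; on the tableau side our deletion is
theirs. Marmor~\cite[Theorem 1.8]{Marmor} characterized two-row Schur expansions
by counts of this type, and his inductive proof applies inclusion-exclusion much
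as we do. What we add is a deletion, in a different encoding of the permutations,
which preserves the block number.

For completeness we also give a short proof of Theorem~\ref{t:equi}. Once
$\Ltr(\pi)$ is fixed, its two statistics count the full rows and the empty rows of
a partition inside a fixed shape. Their equi-distribution is thus a case of a
theorem of Elizalde and Rubey~\cite[Theorem 2.1]{ER} on lattice paths between two
boundaries. We prove this case directly. The idea of keeping track of the steps
which avoid the boundary is taken from~\cite{ER}.

\medskip

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:block} describes the
encoding of permutations by Dyck words. Theorem~\ref{t:equi} is proved in
Section~\ref{sec:equi}, and Theorem~\ref{t:main} in Section~\ref{sec:Schur}; these
two sections are independent of each other. Section~\ref{sec:final} contains
some remarks and a problem.

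\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations, words and SYT}\label{sec:words}

Write $[n]:=\{1,\ldots,n\}$. For $\pi\in\Sym_n$ put
\[
\Des(\pi):=\{i\in[n-1] \,:\, \pi(i)>\pi(i+1)\},
\qquad
\ldes(\pi):=\max(\Des(\pi)\cup\{0\}).
\]
An entry of $\pi$ which exceeds all earlier entries is a left-to-right maximum,
or a \emph{record} for short.

The \emph{height} of a word in the letters $U$ and $D$ is the number of $U$'s minus
the number of $D$'s. A \emph{ballot word} has no prefix of negative height, and a
\emph{return} is a nonempty prefix of height zero. A \emph{Dyck word} is a ballot
word of height zero. A factor $UD$ is a \emph{peak}.

\begin{obs}\label{o:peak}
The word $u\,UD\,v$ is a ballot word if and only if $uv$ is one. If $u$ has
positive height, then the two words have equally many returns.
\end{obs}

Indeed, if $u$ has height $h$, the peak only inserts the terms $h+1,h$ into the
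list of heights of prefixes.

Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda$, drawn
in English notation. Zero parts of $\lambda$ are ignored, and the empty shape has
one tableau. The descent set $\Des(T)$ consists of the entries $i$ lying in a
higher row of $T$ than $i+1$. We identify $T\in\SYT(a,b)$ with the word whose
$i$-th letter is $U$ if $i$ is in the first row, and $D$ otherwise. Then
$\SYT(a,b)$ is the set of ballot words with $a$ letters $U$ and $b$ letters $D$, and
\begin{equation}\label{e:desT}
i\in\Des(T) \iff \text{the letters in positions $i,i+1$ are $UD$.}
\end{equation}

\subsection{Quasi-symmetric functions and characters}

The \emph{fundamental quasi-symmetric function} indexed by $J\subseteq[n-1]$ is
\[
\F_{n,J}:=\sum_{\substack{i_1\le\cdots\le i_n\\ i_j<i_{j+1}\text{ for } j\in J}}
x_{i_1}\cdots x_{i_n}.
\]
The Frobenius characteristic $\ch$ is the linear map sending the irreducible
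character $\chi^\lambda$ to the Schur function $s_\lambda$, and $\downarrow$
denotes restriction. We use two textbook facts. For $\mu\vdash n$, Gessel's
expansion~\cite[Theorem 7.19.7]{EC2} reads
\[
s_\mu=\sum_{T\in\SYT(\mu)}\F_{n,\Des(T)}.
\]
For $\lambda\vdash N$ and $N\ge n$, the Branching
Rule~\cite[Theorem 2.8.3]{Sagan}, applied $N-n$ times, reads
\begin{equation}\label{e:branch}
\ch\bigl(\chi^\lambda\downarrow^{\Sym_N}_{\Sym_n}\bigr)
=\sum_{\mu\vdash n,\ \mu\subseteq\lambda}|\SYT(\lambda/\mu)|\,s_\mu .
\end{equation}
Splitting a tableau of shape $\lambda$ into its entries up to $n$ and the remaining
ones, we can combine the two formulas into
\begin{equation}\label{e:restriction}
\ch\bigl(\chi^\lambda\downarrow^{\Sym_N}_{\Sym_n}\bigr)
=\sum_{T\in\SYT(\lambda)}\F_{n,\Des(T)\cap[n-1]}.
\end{equation}

\section{The block number and Dyck words}\label{sec:block}

For $\pi\in\Sym_n(321)$ let $m_i:=\max\{\pi(1),\ldots,\pi(i)\}$, with $m_0:=0$, and
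\[
w(\pi):=U^{m_1-m_0}D\;U^{m_2-m_1}D\;\cdots\;U^{m_n-m_{n-1}}D .
\]
This is the standard encoding of Krattenthaler~\cite{Kr}, also used
in~\cite{Rubey}. We include a proof of the properties that we need.

\begin{lemma}\label{l:code}
The map $w$ is a bijection from $\Sym_n(321)$ onto the Dyck words of length $2n$.
The word $w(\pi)$ has $\bl(\pi)$ returns, and
\begin{equation}\label{e:despi}
i\in\Des(\pi)\iff
\text{the $i$-th $D$ of $w(\pi)$ is the middle letter of a factor $UDD$.}
\end{equation}
\end{lemma}

\begin{proof}
The prefix ending with the $i$-th $D$ has height $m_i-i$. Hence Dyck words
correspond to the weakly increasing sequences with $i\le m_i\le n$, and returns
correspond to the indices $i\in[n]$ with $m_i=i$, which are counted by $\bl(\pi)$.

A permutation avoids $321$ exactly when its non-records increase. So there is only
one candidate for a preimage of such a sequence: place $m_i$ in position $i$
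whenever $m_i>m_{i-1}$, and fill the gaps with the other values in increasing
order. This permutation is a union of two increasing subsequences, and so avoids
$321$. If position $i$ is a gap then, since $m_i\ge i$, some value at most $m_i$ is
absent from the first $i-1$ positions. That value is left for the gaps, because the
values placed in advance after position $i$ exceed $m_i$. Thus $\pi(i)\le m_i$, and
the candidate has the required prefix maxima.

Finally, as the non-records increase, $i$ is a descent exactly when $\pi(i)$ is a
record and $\pi(i+1)$ is not. This means $m_{i-1}<m_i=m_{i+1}$, which
is~\eqref{e:despi}.
\end{proof}

\section{Equi-distribution}\label{sec:equi}

In this section partitions have a fixed number $r$ of parts, some of which may be
zero. Given $\lambda_1\ge\cdots\ge\lambda_r\ge0$, let $P(\lambda)$ be the set of
partitions $\mu_1\ge\cdots\ge\mu_r\ge0$ with $\mu_j\le\lambda_j$ for all $j$. Call
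row $j$ of $\mu$ \emph{full} if $\mu_j=\lambda_j$, and \emph{empty} if $\mu_j=0$.
A row may be both.

\begin{definition}
For $\mu\in P(\lambda)$, form $\varphi(\mu)$ by deleting the full rows, adding one
cell to each remaining row, and appending empty rows until there are $r$ rows.
\end{definition}

\begin{lemma}\label{l:rows}
The map $\varphi$ is a bijection from $P(\lambda)$ to itself, and $\varphi(\mu)$ has
as many empty rows as $\mu$ has full rows.
\end{lemma}

\begin{proof}
A non-full row $j$ moves to some place $j'\le j$, and
$\mu_j+1\le\lambda_j\le\lambda_{j'}$. So $\varphi(\mu)\in P(\lambda)$, and the
assertion about empty rows is clear.

It remains to check injectivity. Let $\mu\ne\nu$, and let $j$ be the last row in
which they differ, say $c:=\mu_j<\nu_j$. Row $j$ of $\mu$ is non-full of length $c$,
whereas the first $j$ rows of $\nu$ are all longer than $c$, and the later rows
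agree. Hence $\mu$ has more non-full rows of length $c$ than $\nu$ does, and
$\varphi(\mu)\ne\varphi(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equi}]
Fix $I=\{i_1<\cdots<i_r\}\subseteq[n]$ with $i_1=1$, and put $i_{r+1}:=n+1$. If
$\Ltr(\pi)=I$ and $v_j:=\pi(i_j)$, then $m_i=v_j$ for $i_j\le i<i_{j+1}$. By
Lemma~\ref{l:code}, the permutations $\pi\in\Sym_n(321)$ with $\Ltr(\pi)=I$ therefore
correspond bijectively to the integer sequences $v_1<\cdots<v_r\le n$ with
$v_j\ge i_{j+1}-1$ for all $j$. Setting
\[
\lambda_j:=n-r+j-(i_{j+1}-1),\qquad \mu_j:=n-r+j-v_j,
\]
we obtain a partition $\lambda$ depending only on $n$ and $I$, and the conditions on
$v$ become $\mu\in P(\lambda)$.

For $i_j\le i<i_{j+1}$, we have $m_i=i$ exactly when $i=i_{j+1}-1=v_j$. Thus $\mu$
has $\bl(\pi)$ full rows.

Let $d$ be the largest non-record of $\pi$, or $0$ if there is none. The values
$d+1,\ldots,n$ are records, so they occur in increasing order. If $d>0$ then one of
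them precedes $d$, and hence so does $d+1$. Thus $\ldes(\pi^{-1})=d$. Now
$\mu_j=(n-v_j)-(r-j)$ counts the non-records larger than $v_j$, so it vanishes
exactly for the $n-d$ records larger than $d$. Thus $\mu$ has $n-\ldes(\pi^{-1})$
empty rows.

By Lemma~\ref{l:rows}, the coefficients of $\x^I$ on the two sides agree.
\end{proof}

\begin{example}
The permutation $\pi=145263$ has two blocks, and $I=\{1,2,3,5\}$. Here
$\lambda=(2,2,1,0)$ and $\mu=(2,0,0,0)$, with rows $1$ and $4$ full. The partition
$\varphi(\mu)=(1,1,0,0)$ encodes $\sigma=235164$, for which $\Ltr(\sigma)=I$ and
$\ldes(\sigma^{-1})=4=6-2$.
\end{example}

\section{Schur-positivity}\label{sec:Schur}

This section relies only on Sections~\ref{sec:prelim} and~\ref{sec:block}. Fix
$k\ge1$. For $n\ge k$ and $J\subseteq[n-1]$ let
\begin{align*}
a_n(J)&:=|\{\pi\in Bl_{n,k} \,:\, J\subseteq\Des(\pi)\}|,\\
b_n(J)&:=|\{T\in\SYT(n-1,n-k) \,:\, J\subseteq\Des(T)\}|.
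\end{align*}

\begin{proposition}\label{p:count}
For all $n\ge k$ and $J\subseteq[n-1]$ we have $a_n(J)=b_n(J)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=k$ the only objects are the identity permutation
and the word $U^{k-1}$, and neither has a descent. Let $n>k$.

\smallskip\noindent
\textbf{Nonempty $J$.}
Put $i:=\max J$ and $J':=J\setminus\{i\}$. Neither kind of object has two
consecutive descents, so both counts vanish if $i-1\in J$. We may thus assume that
every element of $J'$ is at most $i-2$.

By Lemma~\ref{l:code}, the members of $Bl_{n,k}$ with a descent at $i$ are the Dyck
words of length $2n$ with $k$ returns which have the form on the left below. Delete
the displayed peak:
\[
u\,\underline{UD}\,Dv\ \longmapsto\ u\,Dv,
\qquad\text{where $u$ contains exactly $i-1$ letters $D$.}
\]
In a ballot word of either form, $u$ has positive height. Moreover, every Dyck word
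of length $2n-2$ has a unique factorization as on the right, since $i\le n-1$. By
Observation~\ref{o:peak}, the deletion is a bijection onto $Bl_{n-1,k}$.

By~\eqref{e:desT}, the members of $\SYT(n-1,n-k)$ with a descent at $i$ are those
of the form on the left below. Again delete the peak:
\[
u\,\underline{UD}\,v\ \longmapsto\ uv,
\qquad\text{where $u$ has length $i-1$.}
\]
Every word in $\SYT(n-2,n-1-k)$ has length at least $n-2\ge i-1$. By
Observation~\ref{o:peak}, the deletion is a bijection onto this set.

In both cases, \eqref{e:despi} and~\eqref{e:desT} show that $u$ alone determines
which $j\le i-2$ are descents. The induction hypothesis now gives
\begin{equation}\label{e:rec}
a_n(J)=a_{n-1}(J')=b_{n-1}(J')=b_n(J).
\end{equation}

\smallskip\noindent
\textbf{Empty $J$.}
Since $n>k$, every object has a descent in $[n-1]$. Indeed, $Bl_{n,k}$ does not
contain the identity, while a word in $\SYT(n-1,n-k)$ begins with $U$ and has at
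least $n$ letters, only $n-1$ of which are $U$. By inclusion-exclusion and the
previous case,
\[
a_n(\varnothing)
=\sum_{\varnothing\ne J\subseteq[n-1]}(-1)^{|J|-1}a_n(J)
=\sum_{\varnothing\ne J\subseteq[n-1]}(-1)^{|J|-1}b_n(J)
=b_n(\varnothing).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $Bl_{n,n}$ consists of the identity, so
$\Q(Bl_{n,n})=\F_{n,\varnothing}=s_{(n)}$. Let $k<n$. For $K\subseteq[n-1]$, the
number of $\pi\in Bl_{n,k}$ with $\Des(\pi)=K$ is
$\sum_{K\subseteq J\subseteq[n-1]}(-1)^{|J\setminus K|}a_n(J)$. The same sum with
$b_n$ counts the tableaux with $\Des(T)\cap[n-1]=K$. Hence, by
Proposition~\ref{p:count} and~\eqref{e:restriction},
\[
\Q(Bl_{n,k})
=\sum_{T\in\SYT(n-1,n-k)}\F_{n,\Des(T)\cap[n-1]}
=\ch\bigl(\chi^{(n-1,n-k)}\downarrow^{\Sym_{2n-k-1}}_{\Sym_n}\bigr).
\]
This function is Schur-positive by~\eqref{e:branch}.
\end{proof}

\begin{example}
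Take $n=4$, $k=2$ and $J=\{2\}$. The permutations counted by $a_4(J)$ are $1423$ and
$2314$. The deletions
\[
UDUU\,\underline{UD}\,DD\mapsto UDUUDD,\qquad
UUD\,\underline{UD}\,DUD\mapsto UUDDUD
\]
send them to $132$ and $213$, the two members of $Bl_{3,2}$. The tableaux counted by
$b_4(J)$ are sent to the two members of $\SYT(2,1)$:
\[
U\,\underline{UD}\,UD\mapsto UUD,\qquad U\,\underline{UD}\,DU\mapsto UDU.
\]
\end{example}

\section{Final remarks and an open problem}\label{sec:final}

\subsection{Prescribed descents}
Suppose that $J\subseteq[n-1]$ has no two consecutive elements.
Iterating~\eqref{e:rec} gives
\[
|\{\pi\in Bl_{n,k} \,:\, J\subseteq\Des(\pi)\}|=|Bl_{n-|J|,k}|,
\]
where both sides vanish if $|J|>n-k$. This refines~\cite[Theorem 5.1]{BBES} by the
block number. It also verifies the hypothesis of Marmor's
criterion~\cite[Theorem 1.8]{Marmor} for $Bl_{n,k}$.

\subsection{Type $B$}
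Bagno, Biagioli, Jouhet and Roichman~\cite{BBJR} obtained an analogue of
Theorem~\ref{t:main} for the fully commutative elements of the hyperoctahedral
group. Their proof combines two decompositions of this set with an extension of
Rubey's involution.

\begin{problem}
Is there a deletion for fully commutative signed permutations which preserves the
block number and proves the expansion in~\cite{BBJR} directly?
\end{problem}

\end{document}
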